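\documentclass[conference]{IEEEtran}

\usepackage{amsmath,amssymb}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}}

\newcommand{\m}{\mathcal}
\newcommand{\wt}{\widetilde}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{A Coupling-based Outer Bound on the Zero-Error Capacity of the Binary Adder Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\parskip 3pt

\maketitle

\begin{abstract}
Two users send binary words over a channel that adds them coordinatewise, and the receiver must recover both words without error. When one user has rate $1$, the published bounds place the largest rate of the other between $0.2563$ and about $0.42$. We lower the upper bound to $0.3185$. More generally, we show that all zero-error rate pairs satisfy $R_1+R_2\leq 1.3185+\frac54\sqrt{1-R_1}$. It follows that the zero-error sum-capacity is not attained at the corners of the region. The proof couples an arbitrary codebook with the uniform distribution on the cube, so that the difference of the two vectors reveals little about the codeword. The information revealed is bounded by two comparisons with a memoryless erasure channel.
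\end{abstract}

\section{Introduction}\label{sec:intro}
In the two-user binary adder channel, each sender transmits a bit and the receiver observes the integer sum of the two bits. If a vanishing error probability is tolerated, the achievable rates are those with
\begin{align}
R_1\leq 1,\qquad R_2\leq 1,\qquad R_1+R_2\leq \tfrac32. \label{eq:shannon}
\end{align}
We are concerned with the case where no errors are tolerated. Call $\m{C}_1,\m{C}_2\subseteq\{0,1\}^n$ a \emph{zero-error codebook pair} if the $|\m{C}_1||\m{C}_2|$ sums of a word from $\m{C}_1$ and a word from $\m{C}_2$ are distinct. Its rates are $R_i=\frac1n\log_2|\m{C}_i|$. A point $(R_1,R_2)$ is \emph{admissible} if it lies in the closure of the set of rates of such pairs. The admissible points form the zero-error capacity region.

This region is far from understood. Lindstr\"om~\cite{Lindstrom69} placed the zero-error sum-capacity between $1.2924$ and $\frac32$. A long line of constructions, most recently \cite{mo05,BNOWW,Yu26}, has raised the lower bound to $1.318639$. The upper bound was only recently reduced, to $1.4884$ by Zhang~\cite{Zhang26} and then to $1.4801$ by Yu~\cite{Yu26}.

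Much of the work on outer bounds has addressed the corner $R_1=1$. There, Kasami et al.~\cite{klwy83} achieved $R_2=\frac14$, and Wiman~\cite{Wiman17} achieved $R_2=0.2563$. In the other direction, Urbanke and Li~\cite{UL98} proved $R_2<0.4922$. Ordentlich and Shayevitz~\cite{OS15} proved $R_2<0.4794$ by means of a soft Sauer-Perles-Shelah lemma. Austrin, Kaski, Koivisto and Nederlof~\cite{AKKN} then used reverse small-set expansion to show that
\begin{align}
R_2\leq 0.4228+\sqrt{1-R_1}. \label{eq:akkn}
\end{align}
Sharper estimates for the probability of rectangles~\cite{OPS,YAC} reduce this to about $0.418$ at $R_1=1$.

We prove the following outer bound.

\begin{theorem}\label{thm:main}
Every admissible $(R_1,R_2)$ satisfies
\begin{align*}
R_1+R_2\leq 1.3185+\tfrac54\sqrt{1-R_1}.
\end{align*}
In particular, $R_2\leq 0.3185$ when $R_1=1$.
\end{theorem}

At $R_1=1$, this removes more than $60\%$ of the gap between the best published inner and outer bounds. The theorem is stronger than~\eqref{eq:akkn} for all $R_1\geq 0.96$, a range that contains every $R_1$ at which~\eqref{eq:akkn} improves on~\eqref{eq:shannon}. It is stronger than the sum-rate bound of~\cite{Yu26} for $R_1\geq 0.984$. Moreover, the constant $1.3185$ is smaller than the sum-rate $1.318639$ achieved in~\cite{Yu26}. Applying the theorem to each of the two users therefore gives the following.

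\begin{corollary}
The zero-error sum-capacity is not attained at $R_1=1$ or at $R_2=1$. Every admissible pair that attains it has $\max\{R_1,R_2\}<1-10^{-8}$.
\end{corollary}

The exact value of the largest admissible $R_2$ at $R_1=1$ is not determined here.

\section{Proof of Theorem \ref{thm:main}}

We write bits as $\pm1$, which does not affect whether sums are distinct. Rates are in bits, but entropies and mutual informations are in nats. In particular, $h(p)=-p\ln p-(1-p)\ln(1-p)$. For $|x|\leq1$ let
\begin{align}
\phi(x)\triangleq\ln2-h\left(\frac{1-x}{2}\right)=\sum_{k\geq1}\frac{x^{2k}}{2k(2k-1)}. \label{eq:phi}
\end{align}
Thus, for a $\pm1$-valued $Y$ and any random variable $G$,
\begin{align}
H(Y|G)=\ln2-\E\,\phi(\E[Y|G]). \label{eq:condent}
\end{align}
Random vectors are in boldface, with $X^i=(X_1,\ldots,X_i)$ and $X_i^n=(X_i,\ldots,X_n)$.

\subsection{Motivation}
The sum of two codewords determines both of them, whatever their joint distribution. We are thus free to make the two codewords dependent. Correlated pairs of codewords also underlie the bounds in~\cite{UL98,AKKN}.

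When $R_1$ is close to $1$, the first codeword can be replaced by a uniform vector at a small price. The following lemma is proved in the next subsection.

\begin{lemma}\label{lem:reduction}
Let $(\m{C}_1,\m{C}_2)$ be a zero-error codebook pair with $R_1=1-\varepsilon$. Let $\mathbf{Y}$ be uniform on $\m{C}_2$ and let $\mathbf{X}$ be uniform on $\{\pm1\}^n$, with any joint distribution. Set $\mathbf{D}=\frac12(\mathbf{Y}-\mathbf{X})$. Then
\begin{align*}
R_2\leq \frac{I(\mathbf{Y};\mathbf{D})}{n\ln 2}+\tfrac54\sqrt{\varepsilon}+\varepsilon.
\end{align*}
\end{lemma}

Note that $D_i=0$ if $X_i=Y_i$, and $D_i=Y_i$ otherwise. Hence $\mathbf{D}$ is a copy of $\mathbf{Y}$ in which the coordinates of agreement have been erased. Our goal is to erase as much information as possible while keeping $\mathbf{X}$ uniform. Independent vectors erase half of the coordinates, and give $R_2\leq\frac12$ at the corner. As in Weldon's bound~\cite{Weldon78}, it is easy to do better for a \emph{systematic} codebook, namely one that projects bijectively onto $\{\pm1\}^S$ for some set of coordinates $S$.

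\begin{proposition}
If $\m{C}_2$ is systematic in Lemma~\ref{lem:reduction}, then $R_2\leq\frac13+O(\sqrt\varepsilon)$.
\end{proposition}
\begin{proof}
Let $\mathbf{X}$ equal $\mathbf{Y}$ on $S$, and draw its other coordinates uniformly and independently. Then $\mathbf{X}$ is uniform. The support of $\mathbf{D}$ is independent of $\mathbf{Y}$ and has expected size $\frac12(n-|S|)$. Since $|S|=nR_2$, we get $I(\mathbf{Y};\mathbf{D})\leq\frac n2(1-R_2)\ln2$, and Lemma~\ref{lem:reduction} applies.
\end{proof}

A general codebook need not be uniform on any large set of coordinates. Instead, we shall correlate $\mathbf{X}$ with $\mathbf{Y}$ weakly on every coordinate. Passing $\mathbf{Y}$ through a binary symmetric channel with crossover probability $0.3$ would give $I(\mathbf{Y};\mathbf{D})\leq0.3n\ln2$, but the output would not be uniform. The channel must therefore be corrected as we go along. This has a cost, since the erasure pattern then depends on $\mathbf{Y}$ and may favor revealing the most informative coordinates. However, a large correction is needed only if the coordinates of $\mathbf{Y}$ can be predicted from one another, and in that case the revealed coordinates carry less information. In Section~\ref{sec:coupling} we show that these two effects nearly cancel.

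\subsection{From the Cube to a Large Codebook}
We turn $\mathbf{X}$ into a negated codeword by flipping a few of its coordinates. The construction is the sequential coupling of Marton~\cite{Marton86}.

\begin{proof}[Proof of Lemma~\ref{lem:reduction}]
Let $\mathbf{X}^*$ be uniform on $-\m{C}_1$. We build $\wt{\mathbf{X}}$ from $\mathbf{X}$ one coordinate at a time. Let $u_i$ be the mean of $X_i^*$ given that its first $i-1$ coordinates equal $\wt X^{i-1}$. If $u_iX_i<0$, set $F_i=1$ with probability $|u_i|$, using fresh randomness. In all other cases set $F_i=0$. Let $\wt X_i=(-1)^{F_i}X_i$.

The variable $X_i$ is uniform and independent of $(X^{i-1},F^{i-1})$. Hence the mean of $\wt X_i$ given this pair is $u_i$, and $\wt{\mathbf{X}}$ is uniform on $-\m{C}_1$. By~\eqref{eq:phi},~\eqref{eq:condent} and the chain rule,
\begin{align}
\sum_i\E u_i^2\leq2\sum_i\E\phi(u_i)=2n\varepsilon\ln2. \label{eq:ubound}
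\end{align}

Suppose we are given $\mathbf{D}$, $\mathbf{F}$, and the values $Y_i$ for which $F_i=1$. We can then compute $\mathbf{Y}-\wt{\mathbf{X}}$. This is a sum of two codewords, so it determines $\mathbf{Y}$. As $\mathbf{Y}-\mathbf{X}-\mathbf{F}$ is a Markov chain,
\begin{align*}
H(\mathbf{Y}|\mathbf{D})&=I(\mathbf{Y};\mathbf{F}|\mathbf{D})+H(\mathbf{Y}|\mathbf{D},\mathbf{F})\\
&\leq I(\mathbf{X};\mathbf{F})+\ln2\sum_i\E F_i.
\end{align*}
We have $\E F_i=\frac12\E|u_i|$ and $H(F_i|\mathbf{X},F^{i-1})=\frac12\E h(|u_i|)$. Also, $H(F_i)\leq\E F_i\ln\frac1\theta+\theta$ for any $\theta>0$, by comparison with the distribution $(\frac1{1+\theta},\frac\theta{1+\theta})$. Therefore
\begin{align*}
H(\mathbf{Y}|\mathbf{D})\leq n\theta+\frac12\sum_i\E\left[|u_i|\ln\frac2\theta-h(|u_i|)\right].
\end{align*}
The inequalities $h(x)\geq x\ln\frac1x+x-x^2$ and $\ln y\leq y/e$ give
\begin{align*}
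x\ln\frac2\theta-h(x)\leq x\ln\frac{2x}{e\theta}+x^2\leq\left(\frac{2}{e^2\theta}+1\right)x^2.
\end{align*}
Using~\eqref{eq:ubound} and taking the infimum over $\theta$, we obtain
\begin{align*}
\frac{H(\mathbf{Y}|\mathbf{D})}{n\ln2}\leq\frac2e\sqrt{\frac{2\varepsilon}{\ln2}}+\varepsilon\leq\tfrac54\sqrt\varepsilon+\varepsilon.
\end{align*}
The lemma follows, since $nR_2\ln2=I(\mathbf{Y};\mathbf{D})+H(\mathbf{Y}|\mathbf{D})$.
\end{proof}

\subsection{A Coupling and Two Erasure Comparisons}\label{sec:coupling}
Let $\mathbf{Y}$ be any random vector in $\{\pm1\}^n$. Suppose that $X^{i-1}$ has been constructed, and let $m_i=\E[Y_i|X^{i-1}]$. Draw $X_i\in\{\pm1\}$ so that
\begin{align}
\E[X_i|\mathbf{Y},X^{i-1}]=\tfrac25(Y_i-m_i). \label{eq:coupling}
\end{align}
Then $\E[X_i|X^{i-1}]=0$, so $\mathbf{X}$ is uniform on the cube. Using the posterior to make each output independent of the earlier ones is an idea borrowed from posterior matching~\cite{SF11}. Given $(\mathbf{Y},X^{i-1})$, the symbol $D_i=\frac12(Y_i-X_i)$ equals $Y_i$ with probability $r(m_iY_i)$ and is zero otherwise, where
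\begin{align*}
r(s)\triangleq0.3+0.2s.
\end{align*}

We compare both $\mathbf{D}$ and $\mathbf{X}$ with the output $\mathbf{W}$ of a memoryless erasure channel. Fix
\begin{align*}
t\triangleq0.235.
\end{align*}
Let $W_i=Y_i$ with probability $t$ and $W_i=0$ otherwise. These choices are independent of each other and of $(\mathbf{X},\mathbf{Y})$. For related comparisons with erasure channels, see Polyanskiy and Wu~\cite{PW17} and Samorodnitsky~\cite{Sam16}.

The comparisons are expressed through two single-letter quantities. A \emph{configuration} is a tuple $(Y,M,U,V,D)$ of finitely valued random variables with the following properties:
\begin{itemize}
\item $Y\in\{\pm1\}$, and $V$ is a function of $U$;
\item given $(Y,M,U)$, the variable $D$ equals $Y$ with probability $r(mY)$ and is zero otherwise, where $m=\E[Y|M]$.
\end{itemize}
For a configuration, let
\begin{align*}
a=\E[Y|U],\qquad b=\E[Y|V],\qquad z=\E[Y|M,V],
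\end{align*}
and define
\begin{align*}
\Phi&\triangleq H(D|U)-\E h(r(mY))+t\,\E[\phi(a)-\phi(b)],\\
\Psi&\triangleq\E\,\phi\left(\tfrac25(z-m)\right)-t\,\E[\phi(z)-\phi(b)].
\end{align*}
Each coordinate $i$ of our coupling yields a configuration $(Y_i,M_i,U_i,V_i,D_i)$, with
\begin{align*}
M_i=X^{i-1},\quad V_i=W_{i+1}^n,\quad U_i=(D^{i-1},W_{i+1}^n).
\end{align*}
Denote its two quantities by $\Phi_i$ and $\Psi_i$.

\begin{lemma}\label{lem:identities}
For the coupling~\eqref{eq:coupling},
\begin{align*}
\sum_{i=1}^n\Phi_i=I(\mathbf{Y};\mathbf{D})\qquad\text{and}\qquad\sum_{i=1}^n\Psi_i=0.
\end{align*}
\end{lemma}
\begin{proof}
Let $\mathbf{A}$ be either $\mathbf{D}$ or $\mathbf{X}$. We use the telescoping argument behind the Csisz\'ar sum identity~\cite{CK78}. Summing $H(A^i,W_{i+1}^n)-H(A^{i-1},W_i^n)$ over $i$ gives
\begin{align*}
&H(\mathbf{A})-H(\mathbf{W})\\
&\quad=\sum_i\left[H(A_i|A^{i-1},V_i)-H(W_i|A^{i-1},V_i)\right].
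\end{align*}
Also $H(\mathbf{W})=\sum_iH(W_i|V_i)$. The event $\{W_i=0\}$ is independent of $(Y_i,A^{i-1},V_i)$. Hence $H(W_i|G)=h(t)+tH(Y_i|G)$ both for $G=V_i$ and for $G=(A^{i-1},V_i)$. Consequently,
\begin{align}
H(\mathbf{A})=\sum_i\left[H(A_i|A^{i-1},V_i)+t\,I(Y_i;A^{i-1}|V_i)\right]. \label{eq:hybrid}
\end{align}

Take $\mathbf{A}=\mathbf{D}$. By~\eqref{eq:condent}, $I(Y_i;D^{i-1}|V_i)=\E[\phi(a_i)-\phi(b_i)]$. Subtracting
\begin{align*}
H(\mathbf{D}|\mathbf{Y})=H(\mathbf{X}|\mathbf{Y})=\sum_i\E h(r(m_iY_i))
\end{align*}
from~\eqref{eq:hybrid} gives the first identity.

Now take $\mathbf{A}=\mathbf{X}$, so that the left side of~\eqref{eq:hybrid} is $n\ln2$. Here $I(Y_i;X^{i-1}|V_i)=\E[\phi(z_i)-\phi(b_i)]$. By~\eqref{eq:coupling}, $\E[X_i|M_i,V_i]=\frac25(z_i-m_i)$, and so
\begin{align*}
H(X_i|M_i,V_i)=\ln2-\E\phi\left(\tfrac25(z_i-m_i)\right).
\end{align*}
This gives the second identity.
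\end{proof}

A bound on $\Phi$ alone would be too weak for our purposes, but the second identity allows us to add any multiple of $\Psi$. Section~\ref{sec:proof_single} is devoted to the following inequality.

\begin{lemma}\label{lem:single}
Every configuration satisfies
\begin{align*}
\Phi+\tfrac74\Psi\leq0.3\ln2+0.0128.
\end{align*}
\end{lemma}

\subsection{Putting it Together}
Summing Lemma~\ref{lem:single} over the coordinates and using Lemma~\ref{lem:identities} gives
\begin{align*}
\frac{I(\mathbf{Y};\mathbf{D})}{n\ln2}\leq0.3+\frac{0.0128}{\ln2}<0.3185.
\end{align*}
This statement involves no codebooks, and we record it separately.

\begin{theorem}\label{thm:coupling}
Every random vector $\mathbf{Y}\in\{\pm1\}^n$ can be coupled with a uniform $\mathbf{X}\in\{\pm1\}^n$ so that $I(\mathbf{Y};\mathbf{Y}-\mathbf{X})$ is at most $0.3185n$ bits.
\end{theorem}

Now let $(\m{C}_1,\m{C}_2)$ be a zero-error codebook pair of any length, and let $\mathbf{Y}$ be uniform on $\m{C}_2$. Theorem~\ref{thm:coupling} and Lemma~\ref{lem:reduction} yield
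\begin{align*}
R_2\leq0.3185+\tfrac54\sqrt{1-R_1}+(1-R_1).
\end{align*}
This inequality is preserved under limits, so it holds for all admissible pairs. Theorem~\ref{thm:main} is proved.

\begin{remark}
The zero-error property was used only once, to recover $\mathbf{Y}$ from a sum of two codewords. If each sum has at most $L$ representations, the same proof gives Theorem~\ref{thm:main} with an additional term $\frac1n\log_2L$.
\end{remark}

\section{Proof of Lemma \ref{lem:single}}\label{sec:proof_single}
We first eliminate $z$ and $b$. We then condition on $U$, which leaves an inequality in three real variables. Decimal coefficients in the formulas of this section are exact.

\subsection{Eliminating $z$ and $b$}
Let $d(x\|y)$ be the divergence between the distributions on $\{\pm1\}$ with means $x$ and $y$. Since $m$ is a conditional expectation of $z$, and $b$ is a conditional expectation of $a$,
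\begin{align}
\E d(z\|m)&=\E[\phi(z)-\phi(m)],\nonumber\\
\E d(a\|b)&=\E[\phi(a)-\phi(b)]. \label{eq:div}
\end{align}
We use Kullback's refinement of Pinsker's inequality~\cite{Kullback67}, which in this case has a short proof:
\begin{align}
d(x\|y)&=\int_y^x\frac{x-w}{1-w^2}\,dw\geq\int_y^x(x-w)(1+w^2)\,dw\nonumber\\
&=\frac{(x-y)^2}{2}+\frac{(x-y)^2(x^2+2xy+3y^2)}{12}\nonumber\\
&\geq\frac{(x-y)^2}{2}+\frac{(x-y)^4}{36}. \label{eq:pinsker}
\end{align}
The last step holds as $3(x^2+2xy+3y^2)-(x-y)^2=2(x+2y)^2$.

For $|x|\leq0.8$, the series~\eqref{eq:phi} gives
\begin{align*}
\phi(x)\leq\frac{x^2}{2}+\left(\frac1{12}+\frac1{30}\cdot\frac{0.64}{0.36}\right)x^4\leq\frac{x^2}{2}+\frac{x^4}{7}.
\end{align*}
Since $0.4^4/7<0.16/36$, comparison with~\eqref{eq:pinsker} shows that $\phi(\frac25(z-m))\leq0.16\,d(z\|m)$. By~\eqref{eq:div},
\begin{align}
\Psi\leq\E\left[t\phi(b)-0.16\,\phi(m)-(t-0.16)\phi(z)\right]. \label{eq:psi1}
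\end{align}

To bound $\phi(z)$ from below, consider the distribution
\begin{align*}
Q(y)=\frac{(1+my)(1+by)}{2(1+mb)},\qquad y\in\{\pm1\}.
\end{align*}
It is a function of $(M,V)$. It is almost surely well defined, because $1+mY>0$ and $1+bY>0$ almost surely. We have $H(Y|M,V)\leq-\E\ln Q(Y)$. Moreover, $\E\ln(1+mY)=\E\phi(m)$, and likewise for $b$. Using $\ln(1+mb)\leq mb$, we get
\begin{align*}
\E\phi(z)\geq\E\left[\phi(m)+\phi(b)-mb\right].
\end{align*}
Substituting this into~\eqref{eq:psi1}, with $t-0.16=0.075$,
\begin{align}
\tfrac74\Psi\leq\E\left[0.28\,\phi(b)-0.41125\,\phi(m)+0.13125\,mb\right]. \label{eq:psi2}
\end{align}

When $\Phi$ is added to~\eqref{eq:psi2}, the terms that involve $b$ are
\begin{align*}
J\triangleq\E\left[0.045\,\phi(b)+0.13125\,mb\right].
\end{align*}
Let $\bar m=\E[m|U]$. As $b$ is a function of $U$, we have $\E[mb]=\E[\bar mb]$. We also have $\E[b(a-b)]=0$. Together with~\eqref{eq:div} and~\eqref{eq:pinsker}, this gives
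\begin{align*}
J\leq\E\big[&0.045\,\phi(a)-0.0225(a-b)^2\\
&+0.015\,b(a-b)+0.13125\,\bar mb\big].
\end{align*}
The last three terms form a concave quadratic in $b$, whose maximum is
\begin{align*}
&\frac{(0.06a+0.13125\bar m)^2}{0.15}-0.0225a^2\\
&\qquad\leq\Omega\triangleq0.0015a^2+0.105\,a\bar m+0.115\,\bar m^2.
\end{align*}
Writing $s=mY$, we have shown that
\begin{align}
\Phi+\tfrac74\Psi\leq{}&H(D|U)-\E h(r(s))\nonumber\\
&+\E\left[0.28\,\phi(a)-0.41125\,\phi(m)+\Omega\right]. \label{eq:step1}
\end{align}

\subsection{Reduction to Three Variables}
For $y\in\{+,-\}$, let $p_y=\Pr(Y=y|U)$ and $s_y=\E[s|U,Y=y]$, with $s_y=0$ if $p_y=0$. Set $\bar s=\E[s|U]$. Then
\begin{align}
a&=p_+-p_-,\nonumber\\
\bar m&=p_+s_+-p_-s_-,\nonumber\\
\bar s&=p_+s_++p_-s_-. \label{eq:moments}
\end{align}
Given $U$, the variable $D$ equals $y$ with probability $p_yr(s_y)$, and equals $0$ with probability $1-r(\bar s)$. Define
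\begin{align*}
g_1(x)&\triangleq r(x)\ln\frac{r(x)}{0.3}-0.2x,\\
g_0(x)&\triangleq(1-r(x))\ln\frac{1-r(x)}{0.7}+0.2x.
\end{align*}
Direct substitution shows that
\begin{align*}
h(r(s))=h(0.3)+0.2s\ln\tfrac73-g_1(s)-g_0(s).
\end{align*}
In the same way, the entropy of $D$ for a given value of $U$ is
\begin{align*}
&h(0.3)+0.2\bar s\ln\tfrac73-g_0(\bar s)\\
&\qquad+\sum_yp_y\left(r(s_y)\ln\tfrac1{p_y}-g_1(s_y)\right).
\end{align*}
Since $\E\bar s=\E s$ and $\sum_yp_y\ln\frac1{p_y}=\ln2-\phi(a)$, we obtain
\begin{align}
&H(D|U)-\E h(r(s))\nonumber\\
&\quad=0.3\ln2+\E\left[g_1(s)+g_0(s)-g_0(\bar s)-0.3\,\phi(a)\right]\nonumber\\
&\qquad+\E\sum_yp_y\left(0.2s_y\ln\tfrac1{p_y}-g_1(s_y)\right). \label{eq:expand}
\end{align}

We treat the terms with $g_0$ using the series
\begin{align*}
g_0(x)=0.7\sum_{k\geq2}\frac{(2x/7)^k}{k(k-1)}.
\end{align*}
Its first two terms show that, for $|x|\leq 1$,
\begin{align}
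g_0(x)\geq\frac{x^2}{35}\left(1-\frac2{21}\right)\geq0.025x^2. \label{eq:g0low}
\end{align}
Next, $m=\E[Y|M]$ implies $\E s^{2j-1}=\E s^{2j}=\E m^{2j}$ for all $j\geq1$. Hence $\E s^k\leq\E m^4$ for all $k\geq3$, and
\begin{align*}
\E g_0(s)&\leq\tfrac1{35}\E m^2+\left(g_0(1)-\tfrac1{35}\right)\E m^4\\
&\leq\E\left[0.0286m^2+0.0032m^4\right].
\end{align*}
Define the even function
\begin{align*}
T(x)\triangleq0.41125\,\phi(x)-0.0976x^2-0.0032x^4.
\end{align*}
As $|s|=|m|$ and $\E s=\E s^2$, the last bound can be rewritten as
\begin{align}
\E\left[g_0(s)-0.41125\,\phi(m)\right]\leq\E\left[-T(s)-0.069s\right]. \label{eq:calib}
\end{align}

The function $g_1-T$ is concave on $[-1,1]$. Indeed, $\phi''(x)\geq1+x^2$, and so
\begin{align*}
g_1''(x)=\frac{0.4}{3+2x}&\leq\max\{0.2,\,0.4|x|\}\\
&\leq0.216+0.37x^2\leq T''(x).
\end{align*}
Jensen's inequality, applied conditionally on $(U,Y)$, gives
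\begin{align}
\E\left[g_1(s)-T(s)\right]\leq\E\sum_yp_y\left(g_1(s_y)-T(s_y)\right). \label{eq:jensen}
\end{align}
Combining~\eqref{eq:step1} with~\eqref{eq:expand}--\eqref{eq:jensen}, we arrive at
\begin{align*}
\Phi+\tfrac74\Psi\leq0.3\ln2+\E f(p_-,s_-,s_+),
\end{align*}
where
\begin{align}
f\triangleq{}&\sum_yp_y\left[\left(0.2\ln\tfrac1{p_y}-0.069\right)s_y-T(s_y)\right]\nonumber\\
&+0.105\,a\bar m+0.115\,\bar m^2-0.025\,\bar s^2\nonumber\\
&+0.0015a^2-0.02\,\phi(a). \label{eq:f}
\end{align}
Here $p_+=1-p_-$, and $a,\bar m,\bar s$ are given by~\eqref{eq:moments}. It remains to bound this explicit function.

\subsection{The Three-Variable Inequality}

\begin{proposition}
For all $p\in[0,1]$ and $s_-,s_+\in[-1,1]$, we have $f(p,s_-,s_+)\leq0.0128$.
\end{proposition}
\begin{proof}
Write $q=1-p$. Exchanging $(p,s_-)$ with $(q,s_+)$ leaves $f$ unchanged, so we may assume $p\leq\frac12$. We first show that finitely many values of $p$ suffice. For each of them we then maximize over $(s_-,s_+)$ in closed form.

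Differentiating~\eqref{eq:f} twice in $p$ gives
\begin{align*}
\frac{\partial^2f}{\partial p^2}={}&s_-\left(0.42-\frac{0.2}{p}\right)+s_+\left(0.42-\frac{0.2}{q}\right)\\
&+0.23(s_-+s_+)^2-0.05(s_--s_+)^2\\
&+0.012-\frac{0.02}{p}-\frac{0.02}{q}.
\end{align*}
Since $0.2/p\geq0.4\geq0.2/q$, the first term is at least $0.38-0.2/p$ and the second is at least $0.2/q-0.42$. The second line is at least $-0.2$. Therefore
\begin{align*}
\frac{\partial^2f}{\partial p^2}\geq-\frac{0.22}{p}+\frac{0.18}{q}-0.24\geq-\frac{0.22}{p}-0.06\geq-\frac1{4p}.
\end{align*}
Thus $f+\frac14p\ln p$ is convex in $p$ on $[0,\frac12]$. On an interval $[p_1,p_2]$, the chord of $p\ln p$ exceeds the function by at most $(p_2-p_1)^2/(8p_1)$ if $p_1>0$, and by at most $p_2/e$ if $p_1=0$. It follows that on this interval, $f$ exceeds the larger of its two endpoint values by at most
\begin{align}
\gamma=\begin{cases}(p_2-p_1)^2/(32p_1)&p_1>0,\\ p_2/(4e)&p_1=0.\end{cases} \label{eq:gap}
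\end{align}

By~\eqref{eq:phi}, $T(x)$ is a power series in $x^2$ with nonnegative coefficients. It is therefore convex in $x^2$, and its tangent at $x^2=\sigma^2$ gives $T(x)\geq\tau x^2-\omega$ for all $|x|\leq1$, where
\begin{align*}
\tau&=0.205625\,\frac{\operatorname{artanh}\sigma}{\sigma}-0.0976-0.0064\sigma^2,\\
\omega&=\tau\sigma^2-T(\sigma).
\end{align*}
The inequality remains true when $\tau$ is rounded down and $\omega$ is rounded up. Table~\ref{tab:tangents} lists the six pairs that we use.

\begin{table}[t]
\caption{Pairs for which $T(x)\geq\tau x^2-\omega$ on $[-1,1]$}
\label{tab:tangents}
\centering
\begin{tabular}{c|cccccc}
$\sigma$&$0$&$1/2$&$3/5$&$2/3$&$7/10$&$4/5$\\ \hline
$\tau$&.1080&.1267&.1376&.1477&.1540&.1806\\
$\omega$&0&.00248&.00584&.00992&.01286&.02805
\end{tabular}
\end{table}

Fix $p>0$. Bound $T(s_-)$ using a pair $(\tau_-,\omega_-)$ from the table, and bound $T(s_+)$ using a pair $(\tau_+,\omega_+)$. With $u=ps_-$, $v=qs_+$ and $a=1-2p$, equation~\eqref{eq:f} gives
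\begin{align*}
f\leq\xi_-u+\xi_+v-A_-u^2-A_+v^2-0.28uv+K,
\end{align*}
where
\begin{align*}
\xi_-&=0.2\ln\tfrac1p-0.069-0.105a,&A_-&=\tfrac{\tau_-}{p}-0.09,\\
\xi_+&=0.2\ln\tfrac1q-0.069+0.105a,&A_+&=\tfrac{\tau_+}{q}-0.09,
\end{align*}
and $K=p\omega_-+q\omega_++0.0015a^2-0.02\,\phi(a)$. Note that $A_\pm>0$. If $\Delta\triangleq A_-A_+-0.0196$ is positive, then maximizing over all real $u$ and $v$ yields
\begin{align}
f\leq B\triangleq\frac{A_+\xi_-^2-0.28\,\xi_-\xi_++A_-\xi_+^2}{4\Delta}+K. \label{eq:closed}
\end{align}
For $p=0$ only $v$ is present, and we take $B=\xi_+^2/(4A_+)+K$.

\begin{table}[t]
\caption{The bound~\eqref{eq:closed}. The entry $\gamma$ is the value of~\eqref{eq:gap} for the interval up to the next row. Both $B$ and $\gamma$ are rounded up.}
\label{tab:grid}
\centering
\setlength{\tabcolsep}{3.5pt}
\begin{tabular}{l|cc|ccc|cc}
$p$&$\sigma_-$&$\sigma_+$&$\xi_-$&$\xi_+$&$\Delta$&$B$&$\gamma$\\ \hline
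0&--&0&--&.036000&--&.00564&.00230\\
.025&4/5&0&.569026&.035814&.1286&.01031&.00154\\
.06&4/5&0&.401282&.035775&.0531&.01107&.00084\\
.1&7/10&0&.307517&.036072&.0239&.01181&.00050\\
.14&7/10&0&.248623&.036765&.0163&.01220&.00028\\
.175&7/10&0&.211344&.037724&.0127&.01244&.00012\\
.2&7/10&0&.189888&.038629&.0110&.01252&.00010\\
.225&7/10&0&.171581&.039728&.0097&.01254&.00009\\
.25&2/3&0&.155759&.041036&.0074&.01246&.00032\\
.3&2/3&0&.129795&.044335&.0063&.01206&.00059\\
.375&3/5&0&.100916&.051251&.0033&.01085&.00131\\
.5&1/2&1/2&.069629&.069629&.0071&.01048&--
\end{tabular}
\end{table}

Table~\ref{tab:grid} evaluates $B$ at twelve values of $p$. The columns $\sigma_\pm$ indicate which pairs of Table~\ref{tab:tangents} are used. For example, at $p=0.2$ we have $A_-=0.68$, $A_+=0.045$ and $\Delta=0.011$. The fraction in~\eqref{eq:closed} is then $0.013260$ and $K=-0.000743$, to six decimals.

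On the interval between two consecutive rows, $f$ is at most the larger of the two values of $B$, plus $\gamma$. The largest of these eleven sums is $0.01246+0.00032=0.01278$, obtained on $[0.25,0.3]$. This proves the proposition, and with it Lemma~\ref{lem:single}.
\end{proof}

\section{Discussion}
The bounds of~\cite{OS15,Zhang26,Yu26} fix the sum of the codewords on a set of coordinates and then count the pairs that remain. We have instead correlated the two inputs slightly on all coordinates, and bounded the information that their difference carries. No structure needs to be found in the smaller codebook, since Theorem~\ref{thm:coupling} holds for every distribution. The key step is the use of one erasure channel in two roles. The comparison with $\mathbf{D}$ measures how much is saved by the dependence among the coordinates of $\mathbf{Y}$. The comparison with $\mathbf{X}$ limits how much of that dependence the coupling has to correct.

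The largest admissible $R_2$ at $R_1=1$ is now known to lie in $[0.2563,\,0.3185]$, and we have not been able to close this gap. We do not claim that the constant in Theorem~\ref{thm:coupling} is optimal. By Lemma~\ref{lem:reduction} and the construction in~\cite{Wiman17}, it cannot be reduced below $0.2563$. The particular coupling~\eqref{eq:coupling} cannot give less than $0.3$, as is seen by taking $\mathbf{Y}$ uniform on the cube. Finally, the argument needs one codebook to have rate close to $1$, and so it does not improve the upper bound on the sum-capacity. It would be interesting to find a version of Lemma~\ref{lem:identities} that applies when neither input is nearly uniform.

\end{document}
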